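\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\dv}{\,dV}
\newcommand{\w}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\og}{\overline{g}}
\newcommand{\ogam}{\overline{\gamma}}
\newcommand{\oD}{\overline{\Delta}}
\newcommand{\on}{\overline{\nabla}}
\newcommand{\Oi}{O_\infty}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

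\title[Entropies on conical manifolds via the maximum principle]
{Perelman's Entropies on conical Manifolds via the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 53C44; Secondary 53C25; 35B50.}
\keywords{Entropy minimizers, conical singularities, barriers, Ricci solitons}

\begin{abstract}
We give an elementary proof of the theorem of Kr\"oncke and Vertman on the
asymptotics of entropy minimizers at an isolated conical singularity. Two
explicit barriers and an ordinary differential inequality take the place of the
heat parametrix and the b-calculus. The argument also shows that the minimizers
have a positive limit at the singular point. This leads to short proofs of
their other two main results, on Ricci solitons and on monotonicity along the
singular Ricci de Turck flow. For solitons, no hypothesis on the cross section
is needed.
\end{abstract}

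\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

The entropies of Perelman \cite{Per}, together with their expanding counterpart
due to Feldman, Ilmanen and Ni \cite{FIN}, are the basic monotone quantities of
the Ricci flow. For a compact Riemannian manifold $(M,g)$ of dimension $m$ and
$\tau>0$ one sets
\begin{align*}
\lambda(g)&:=\inf_f\int_M\bigl(\scal(g)+|\nabla f|^2\bigr)e^{-f}\dv_g,\\
\mu_\pm(g,\tau)&:=\inf_f\,(4\pi\tau)^{-m/2}\int_M
\bigl[\tau(\scal(g)+|\nabla f|^2)\mp(f-m)\bigr]e^{-f}\dv_g,
\end{align*}
where $\int_Me^{-f}\dv_g$ is required to equal $1$ in the first line and
$(4\pi\tau)^{m/2}$ in the second. The shrinker and the expander entropy are
\[
\nu_-(g):=\inf_{\tau>0}\mu_-(g,\tau),\qquad
\nu_+(g):=\sup_{\tau>0}\mu_+(g,\tau).
\]
These functionals detect Ricci solitons, that is, solutions of
\begin{equation}\label{soliton}
\ric(g)+\Lie_Xg=\kappa g
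\end{equation}
with a smooth vector field $X$ and $\kappa\in\R$. A soliton is shrinking,
steady or expanding according as $\kappa>0$, $\kappa=0$ or $\kappa<0$. It is
gradient if $X$ can be chosen to be a gradient. We write the normalized Ricci de
Turck flow as
\begin{equation}\label{flow}
\partial_tg=-2\,\ric(g)+\Lie_{W(t)}g+2a(t)g,
\end{equation}
where $W$ is the de Turck vector field and $a$ is a smooth function of time.
The unnormalized flow is the case $a=0$. On closed manifolds, \cite{Per,FIN}
show that the entropies are monotone along the corresponding flows and
stationary only on solitons. All solitons are then gradient, and they are
Einstein if $\kappa\le0$.
\medskip

We are concerned with metrics that have an isolated conical singularity,
\[
g=dx^2+x^2g_F+O(x^\gamma)\quad\text{as }x\to0,
\]
with cross section $(F^n,g_F)$, $n=m-1$; see Definition \ref{cone}. The infima
are now taken over $\w=e^{-f/2}$ in the weighted Sobolev space $H^1_1(M)$. Dai
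and Wang \cite{DW1,DW2} constructed minimizers for $\lambda$ and $\mu_-$ when
$\scal(g_F)>n-1$, and Ozuch \cite{Ozu} gave criteria for the infima to be finite.
Kr\"oncke and Vertman \cite{KV} determined the behaviour of the minimizers at
the tip when $\scal(g_F)=n(n-1)$, and built on it a singular version of the
theory above.

Our purpose is to prove the three main theorems of \cite{KV} by simpler means.
No result of that paper is used. The central statement is
\cite[Theorem 1.3]{KV}, which we obtain in the following form.

\begin{thm}\label{main1}
Let $(M^m,g)$ be a compact manifold with an isolated conical singularity of
order $\gamma>0$ and with $\scal(g_F)=n(n-1)$. Let $\w$ be a minimizer for
$\lambda(g)$, or for $\mu_-(g,\tau)$ or $\mu_+(g,\tau)$ with any $\tau>0$. Then
there are $c>0$ and $\ogam>0$ such that, as $x\to0$,
\[
\w=c+O(x^{\ogam}),\qquad |\nabla^k\w|=O(x^{\ogam-k})\quad\text{for all }k\ge1.
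\]
More precisely, let $\lambda_F$ be the first nonzero eigenvalue of the Laplacian
of $F$, and define $\alpha>0$ by $\alpha(\alpha+n-1)=\lambda_F$. The estimates
hold with $\ogam=\min\{\gamma,\alpha,2\}$, up to an additional factor $|\log x|$
in the case $\gamma=\alpha\le2$.
\end{thm}

The proof occupies \S\ref{sec-bounds} and \S\ref{sec-asymptotics}. Comparison
with two explicit functions of $x$ traps $\w$ between positive constants. The
nonlinear term in its equation is then harmless, and an ordinary differential
inequality for the variance of $\w$ over the cross sections gives the expansion.
The only analytic input besides the maximum principle is interior regularity on
a fixed smooth annulus.

For comparison, the proof in \cite[\S\S3--6]{KV} establishes essential
self-adjointness by the b-calculus, constructs a heat parametrix on a blown-up
space, derives its mapping properties and then improves the decay iteratively.
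Dai and Wang \cite[\S8]{DW3} later obtained partial expansions for more general
cross sections, by the b-calculus and weighted elliptic bootstrapping. The
closest work with classical methods is that of Akutagawa, Carron and Mazzeo
\cite{ACM1,ACM2}. They prove boundedness, positivity and H\"older continuity for
Yamabe and Schr\"odinger equations on stratified spaces, using Moser's theory on
the singular space and, for the exponent, Dirichlet-to-Neumann operators.

The exponent recorded in \cite[Corollary 6.2]{KV} is $\min\{\gamma,\alpha\}$.
Remark \ref{sharp} shows that in Theorem \ref{main1} neither the bound $2$ nor
the logarithm can be omitted. The positivity of $c$ is not part of the statement
in \cite{KV}. It gives $f=-2\log\w$ the same type of expansion as $\w$, which
shortens both applications.

\begin{thm}\label{main2}
Let $(M^m,g)$, $m\ge4$, be a compact Ricci soliton with an isolated conical
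singularity. Then $\ric(g_F)=(n-1)g_F$ and the soliton is gradient. If it is
steady or expanding, then $g$ is Einstein.
\end{thm}

We prove this in \S\ref{sec-solitons}, with no assumption on $X$ at the tip. It
contains \cite[Theorem 1.4]{KV}, where $\scal(g_F)=n(n-1)$ is assumed for $m\ge5$
and $\ric(g_F)=(n-1)g_F$ for $m=4$. The Fredholm theory used there to control
$X$ is replaced by an integration along geodesics. Steady and expanding solitons
that are already gradient and have $\scal(g_F)=n(n-1)$ are treated without
dimension restriction in \cite{DW3}.

\begin{thm}\label{main3}
Let $m\ge4$ and $\ric(g_F)=(n-1)g_F$. Let $g(t)$ be a solution of \eqref{flow}
preserving the conical singularity, in the sense of Definition \ref{preserve}.
\begin{itemize}
\item[(i)] If $a=0$, then $\lambda(g(t))$ is nondecreasing. It is constant on an
interval only if the metrics are Ricci flat there.
\item[(ii)] For any $a$, both $\nu_-(g(t))$ and $\nu_+(g(t))$ are nondecreasing.
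If $\nu_-$ is finite and constant on an interval, the metrics there are gradient
shrinking solitons. If $\nu_+$ is finite and constant, they are negative
Einstein.
\end{itemize}
\end{thm}

This is shown in \S\ref{sec-flow}. It contains \cite[Theorem 1.5]{KV}, because
the Einstein condition on $F$ is part of the tangential stability assumed there.
Flows of this kind were constructed by Vertman \cite{Ver}, and their stability
is studied in \cite{KV0}.

\section{Preliminaries on conical manifolds}

\subsection{Conical metrics and interior estimates}

Let $M$ be the interior of a compact connected manifold with boundary $F^n$ and
collar $(0,1)_x\times F$. We extend $x$ smoothly to $M$, with $x\ge1$ outside the
collar. We take $F$ connected. Several boundary components are several
singularities; all arguments then apply to each of them, and the constant $c$ in
Theorem \ref{main1} depends on the component.

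Put $\og=dx^2+x^2g_F$, with connection $\on$ and Laplacian $\oD$. All Laplacians
are nonnegative, so that
\begin{equation}\label{laplace}
x^2\oD=-P+\Delta_F,\qquad P:=x^2\partial_x^2+nx\partial_x,\qquad
Px^p=p(p+n-1)x^p.
\end{equation}
For a tensor $T$ and a positive function $\rho(x)$ we write $T=\Oi(\rho)$ if
$|\on^kT|_{\og}=O(x^{-k}\rho)$ as $x\to0$ for every $k\ge0$.

\begin{defn}\label{cone}
A smooth metric $g$ on $M$ has an \emph{isolated conical singularity} of order
$\gamma>0$ if $g-\og=\Oi(x^\gamma)$.
\end{defn}

Then $\nabla-\on=\Oi(x^{\gamma-1})$, so $g$ and $\og$ define the same classes
$\Oi(\rho)$. Moreover
\begin{equation}\label{perturb}
\begin{split}
\ric(g)&=\ric(\og)+\Oi(x^{\gamma-2}),\qquad \ric(\og)=\ric(g_F)-(n-1)g_F,\\
(\Delta-\oD)u&=\Oi(x^{\gamma-2}\rho)\quad\text{if }u=\Oi(\rho).
\end{split}
\end{equation}
In particular $\scal(g)=\Oi(x^{\gamma-2})$ when $\scal(g_F)=n(n-1)$.

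Let $D_r(x,z)=(rx,z)$. As $r\to0$, the metrics $g_r:=r^{-2}D_r^*g$ converge
locally smoothly to $\og$. The following two textbook estimates therefore hold
on the annuli $A=(\frac14,4)\times F$ and $A'=(\frac12,2)\times F$, for the
Laplacian of $\og$ and, uniformly in small $r$, for that of $g_r$; see
\cite[Theorem 4.1]{HL} and \cite[Chapters 8 and 9]{GT}. In both, $u$ is smooth.
\begin{itemize}
\item[(E1)] If $u\ge0$, $\Delta u\le Vu$ and $\|V\|_{L^m(A)}\le B$, then
$\sup_{A'}u\le C(B)\|u\|_{L^2(A)}$.
\item[(E2)] For $k\ge0$ we have
$\|u\|_{C^{k+1}(A')}\le C_k\bigl(\|u\|_{L^2(A)}+\|\Delta u\|_{C^k(A)}\bigr)$.
\end{itemize}

\subsection{The entropies in the singular setting}

The space $H=H^1_1(M)$ is the closure of $C_0^\infty(M)$ in the norm
$\|u\|_H^2=\int_M(|\nabla u|^2+x^{-2}u^2)\dv_g$. Cutting off near the tip shows
that it contains every locally $H^1$ function of finite norm. We treat the three
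entropies together. For $\kappa\in\R$ let
\begin{align*}
\E_\kappa(g,\w)&:=\int_M\bigl(4|\nabla\w|^2+\scal(g)\,\w^2
-2\kappa\,\w^2\log\w^2\bigr)\dv_g,\\
\Lambda_\kappa(g)&:=\inf\bigl\{\E_\kappa(g,\w)\mid \w\in H,\ \w>0,\
\|\w\|_{L^2}=1\bigr\}.
\end{align*}
Substituting $\w=e^{-f/2}$ and normalizing gives $\lambda=\Lambda_0$ and
\begin{equation}\label{mu}
\mu_\pm(g,\tau)=\mu_\pm(g/\tau,1)
=\tau\Lambda_{\mp1/(2\tau)}(g)\pm\Bigl(\frac m2\log(4\pi\tau)+m\Bigr).
\end{equation}
Up to a constant factor, every minimizer in Theorem \ref{main1} is thus a
minimizer for some $\Lambda_\kappa$. It is a weak solution of
\begin{equation}\label{EL}
\Delta\w=-\tfrac14\scal(g)\,\w+N(\w),\qquad N(s):=\kappa s\log s+bs,
\end{equation}
with a constant $b$. By the local arguments of Rothaus \cite{Rot}, a nonnegative,
nonzero $H^1_{\mathrm{loc}}$ solution of \eqref{EL} on a connected manifold is
smooth and positive.

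Existence of minimizers is needed only for Theorems \ref{main2} and \ref{main3}.
We recall the argument, which is that of \cite{Rot,DW2}.

\begin{lem}\label{existence}
Let $m\ge3$ and $\scal(g)=O(x^{\gamma-2})$. Then
\begin{equation}\label{coercive}
\E_\kappa(g,\w)\ge C^{-1}\|\w\|_H^2-C\qquad\text{for }\w\in H,\ \|\w\|_{L^2}=1,
\end{equation}
and $\Lambda_\kappa(g)$ is attained.
\end{lem}

\begin{proof}
Hardy's inequality in $x$ gives $\|\w\|_H^2\le C(\|\nabla\w\|_{L^2}^2+1)$.
Summing the rescaled Sobolev inequality over dyadic annuli gives a continuous
embedding $H\subset L^{2m/(m-2)}$. Splitting $M$ at $x=r$, and using Jensen's
inequality for the measure $\w^2dV_g$, we get
\begin{equation}\label{lower-order}
\begin{split}
&\int_M|\scal(g)|\,\w^2\dv_g\le Cr^\gamma\|\w\|_H^2+C_r,\\
&-C\le\int_M\w^2\log\w^2\dv_g\le m\log(C\|\w\|_H).
\end{split}
\end{equation}
This proves \eqref{coercive}. On bounded subsets of $H$, the region $\{x<r\}$
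contributes uniformly little to these two integrals as $r\to0$. By Rellich's
theorem on $\{x\ge r\}$, the last two terms of $\E_\kappa$ and the $L^2$ norm are
therefore weakly sequentially continuous. A weak limit of a minimizing sequence
is thus a nonnegative minimizer. It solves \eqref{EL} and hence is positive.
\end{proof}

\section{Two-sided bounds for entropy minimizers}\label{sec-bounds}

In this section and the next, $g$ and $\w$ are as in Theorem \ref{main1}, and
$\sigma:=\min\{\gamma,2\}$. For now we use only that $\w$ is smooth and positive,
that $\w/x\in L^2$, and that by \eqref{EL}
\begin{equation}\label{ineq}
|\Delta\w|\le C_0\bigl(x^{\sigma-2}+|\log\w|\bigr)\w\qquad\text{near the tip}.
\end{equation}
The term $\eps x^{-s}$ below is the classical Phragm\'en--Lindel\"of device. The
lower barrier is of Hopf's type; for logarithmic terms in the strong maximum
principle compare \cite{Vaz}.

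\begin{prop}\label{bounds}
If $n\ge2$, then $\w$ is bounded above and below by positive constants.
\end{prop}

\begin{proof}
\emph{A rough bound.} By \eqref{ineq}, the function $u=1+\w$ satisfies
\[
\Delta u\le Vu,\qquad V:=C(x^{\sigma-2}+\log u).
\]
Here $\log u\in L^m(M)$, since $(\log u)^m\le C\w^2$. After rescaling to
$(A,g_r)$, the potential is $r^2D_r^*V$, and
\[
\|r^2D_r^*V\|_{L^m(A)}\le C\bigl(r^\sigma+r\|\log u\|_{L^m(M)}\bigr),\qquad
\|D_r^*\w\|_{L^2(A)}\le Cr^{1-m/2}\|\w/x\|_{L^2(M)}.
\]
So (E1) gives $u=O(x^{-(n-1)/2})$, and consequently $V=O(x^{\sigma-2}|\log x|)$.

Fix $\delta=\sigma/2\le1$ and $s=\frac34(n-1)$. By \eqref{laplace} and
\eqref{perturb} there are $c_0>0$ and $r\in(0,1)$ such that on $\{x\le r\}$ we
have \eqref{ineq} and
\begin{equation}\label{powers}
\Delta x^\delta\le-2c_0x^{\delta-2},\quad
|\nabla x^\delta|^2\ge c_0,\quad
\Delta x^{-s}\ge c_0x^{-s-2},\quad
V<c_0x^{\delta-2}.
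\end{equation}
The rest of the proof takes place on this set.
\medskip

\emph{The upper barrier.} For $\eps>0$ let $\psi=2-x^\delta+\eps x^{-s}$. Then
$\psi\ge1$, and \eqref{powers} gives
\[
\Delta\psi\ge c_0x^{\delta-2}\psi>V\psi .
\]
Since $s>(n-1)/2$, the quotient $u/\psi$ tends to zero at the tip, so it attains
its maximum $L>0$. If this happened at a point with $x<r$, then $u-L\psi$ would
have a local maximum with value zero there, and
\[
0\le\Delta(u-L\psi)<V(u-L\psi)=0.
\]
Hence $u\le\psi\max_{x=r}u$. Letting $\eps\to0$ gives $u\le2\max_{x=r}u$.
\medskip

\emph{The lower barrier.} Let $\phi=\exp(K(x^\delta-1))$. Take $K>C_0/c_0$ so
large that $\phi\le1/e$ on $\{x\le r\}$ and $\phi\le\w$ on $\{x=r\}$. We have
$|\log\phi|\le K$ and, by \eqref{powers},
\[
\Delta\phi=\bigl(K\Delta x^\delta-K^2|\nabla x^\delta|^2\bigr)\phi
<-C_0(x^{\sigma-2}+K)\phi .
\]
The function $\w-\phi+\eps x^{-s}$ is positive on $\{x=r\}$ and tends to
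$+\infty$ at the tip. Suppose that its minimum is negative. At a minimum point
$\w<\phi\le1/e$. As $t|\log t|$ increases on $(0,1/e]$, \eqref{ineq} gives there
\[
\Delta\w\ge-C_0(x^{\sigma-2}+K)\phi>\Delta\phi .
\]
Thus $\Delta(\w-\phi+\eps x^{-s})>0$, which is impossible at an interior minimum.
Letting $\eps\to0$ gives $\w\ge\phi\ge e^{-K}$.
\end{proof}

\begin{remark}\label{surfaces}
For $n=1$ the last step still works, with $x^{-s}$ replaced by
$-\log x-x^\delta$, whose Laplacian is positive near the tip. A positive lower
bound then contradicts $\w/x\in L^2$. So surfaces have no minimizers in $H$, and
Theorem \ref{main1} is vacuous for them. From now on $n\ge2$.
\end{remark}

\section{Asymptotics of entropy minimizers}\label{sec-asymptotics}

It remains to treat bounded solutions of a linear equation on the exact cone. We
use a differential inequality for $L^2$ norms over cross sections, in the manner
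of Carleman. For $p>0$ and $0<x<1$ put
\[
\rho_p(x):=x^\alpha\int_x^1t^{p-\alpha-1}\,dt .
\]
As $x\to0$, this is comparable to $x^{\min\{p,\alpha\}}$ if $p\ne\alpha$, and it
equals $x^\alpha|\log x|$ if $p=\alpha$. By \eqref{laplace},
\begin{equation}\label{rho}
(P-\lambda_F)\rho_p=-(p+\alpha+n-1)x^p,\qquad (P-\lambda_F)x^{1-n}<0 .
\end{equation}

\begin{lem}\label{model}
If $u=\Oi(1)$ and $\oD u=\Oi(x^{p-2})$ with $p>0$, then $u=c+\Oi(\rho_p)$ for
some constant $c$.
\end{lem}

\begin{proof}
Write $u=u_0(x)+v$, where $u_0(x)$ is the mean of $u(x,\cdot)$ over $(F,g_F)$.
Averaging the equation gives $(x^nu_0')'=O(x^{n+p-2})$, and
$x^nu_0'=O(x^{n-1})$ tends to zero. Two integrations yield $u_0=c+O(x^p)$.

The remainder satisfies $Pv=\Delta_Fv+O(x^p)$. Consider the bounded continuous
function $y(x)=\|v(x,\cdot)\|_{L^2(F)}$. Where $y>0$, we have $yy'=(v,v')$ and,
by the Cauchy--Schwarz inequality, $yy''\ge(v,v'')$. Since $v$ has mean zero,
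$yPy\ge(v,Pv)\ge\lambda_Fy^2-Cx^py$. Hence on some interval $(0,r]$, $r<1$,
\[
(P-\lambda_F)y\ge-Cx^p\qquad\text{wherever }y>0 .
\]
Choose $K\ge C$ with $K\rho_p(r)\ge y(r)$. For $\eps>0$, the function
$\zeta=y-K\rho_p-\eps x^{1-n}$ is negative at $r$ and near $0$. At a positive
maximum we would have $y>0$, and so $(P-\lambda_F)\zeta>0$ by \eqref{rho}. This
contradicts $\zeta'=0$, $\zeta''\le0$ and $\zeta>0$. Letting $\eps\to0$ we
obtain $y\le K\rho_p$.

Thus $\|u(x,\cdot)-c\|_{L^2(F)}=O(\rho_p)$. Applying (E2) to $D_r^*(u-c)$ as
$r\to0$ gives the pointwise bounds for all derivatives.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Proposition \ref{bounds}, $\w$ takes values in a compact subinterval of
$(0,\infty)$, on which $N$ is smooth. If $x^j|\nabla^j\w|$ is bounded for
$j\le k$, then by \eqref{EL} so is $x^{j+2}|\nabla^j\Delta\w|$, and (E2) bounds
$x^{k+1}|\nabla^{k+1}\w|$. Hence $\w=\Oi(1)$. By \eqref{perturb},
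\begin{equation}\label{exact}
\oD\w=(\oD-\Delta)\w-\tfrac14\scal(g)\,\w+N(\w)=\Oi(x^{\sigma-2}).
\end{equation}
Lemma \ref{model} gives $\w=c+\Oi(\rho_\sigma)$, and $c>0$ by Proposition
\ref{bounds}. This proves the first assertion. It also gives the stated rate,
except for a superfluous logarithm when $\alpha=2<\gamma$.

That logarithm disappears whenever $\alpha=\sigma$ and $\scal(g)=\Oi(x^{q-2})$
for some $q>\alpha$, which includes the case just mentioned. Indeed, inserting
$\w=c+\Oi(\rho_\sigma)$ in \eqref{exact} and using $\oD x^2=-2m$, we find
\[
\oD\Bigl(\w+\frac{N(c)}{2m}x^2\Bigr)
=\Oi\bigl(x^{\gamma-2}\rho_\sigma+x^{q-2}+\rho_\sigma\bigr)=\Oi(x^{p-2})
\]
for some $p>\alpha$. Lemma \ref{model} now gives $\w=c+\Oi(x^\alpha)$.
\end{proof}

\begin{remark}\label{sharp}
Both restrictions on the rate are necessary, already for $\lambda$.

(a) Let $F=S^3/Q_8$, where $Q_8$ is the quaternion group, so that $\alpha=4$.
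Take $g=\og$ near the tip, so that $\gamma$ is arbitrary. Choose $g$ elsewhere so
that the total scalar curvature is negative. Then $\lambda(g)<0$ and
$4\Delta\w\to\lambda(g)c\ne0$ at the tip. This excludes $\ogam>2$.

(b) Let $F=S^n$, let $\varphi\neq0$ satisfy $\Delta_F\varphi=n\varphi$, and take
$g=(1+x\varphi)^2dx^2+x^2g_F$ near the tip. Then $\gamma=\alpha=1$ and
$\scal(g)=2n(n+1)\varphi/x+\Oi(1)$, while
$\oD(\varphi\,x\log x)=-(n+1)\varphi/x$. By \eqref{exact}, Lemma \ref{model}
applies to $\w-\frac{cn}2\varphi\,x\log x$ with $p=\frac32$. Hence
$\w=c+\frac{cn}2\varphi\,x\log x+O(x)$.
\end{remark}

\section{Entropy minimizers and Ricci solitons}\label{sec-solitons}

Given a minimizer $\w=e^{-f/2}$ for $\Lambda_\kappa(g)$, put
\[
S:=\ric(g)+\nabla^2f-\kappa g .
\]
The next lemma serves for both applications. Its first part rests on the identity
with which Eminenti, La Nave and Mantegazza \cite[\S3]{ELM} prove Perelman's
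theorem on closed solitons. The second part is the standard integration by
parts, which is also used in \cite{KV}.

\begin{lem}\label{parts}
Let $m\ge4$ and $\ric(\og)=0$. Then $f=\mathrm{const}+\Oi(x^\beta)$ and
$S=O(x^{\beta-2})$ for some $\beta>0$, and the following hold.
\begin{itemize}
\item[(i)] For every smooth vector field $Y$ with $|Y|=O(x^{-1})$,
\[
\lim_{r\to0}\int_{\{x\ge r\}}\langle S,\Lie_Yg\rangle\,e^{-f}\dv_g=0 .
\]
\item[(ii)] If $S=0$ and $\kappa\le0$, then $f$ is constant and
$\ric(g)=\kappa g$.
\end{itemize}
\end{lem}

\begin{proof}
The asymptotics follow from Theorem \ref{main1}, since $c>0$, and from
\eqref{perturb}. Equation \eqref{EL} says that
\[
Q:=\scal(g)-2\Delta f-|\nabla f|^2+2\kappa f
\]
is constant. From $2\Div\ric=d\,\scal$ and
$\Div\nabla^2f=-d\Delta f+\ric(\nabla f,\cdot)$ we get
$2\Div(e^{-f}S)=e^{-f}dQ=0$. Therefore
\[
\langle S,\Lie_Yg\rangle e^{-f}=2\Div\bigl(e^{-f}S(Y,\cdot)\bigr).
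\]
The integral in (i) is thus a boundary term of size $O(r^{n+\beta-3})$, and
$n\ge3$.

If $S=0$, then $\scal(g)=\Delta f+m\kappa$, and the constancy of $Q$ becomes
$\Div(e^{-f}\nabla f)=(\mathrm{const}-2\kappa f)e^{-f}$. Multiply by $f-f_0$,
where $f_0=\int_Mfe^{-f}\dv_g$, and integrate. The boundary term is
$O(r^{n-1})$, so
\[
\int_M|\nabla f|^2e^{-f}\dv_g=2\kappa\int_M(f-f_0)^2e^{-f}\dv_g\le0 .\qedhere
\]
\end{proof}

To apply (i) to a soliton we need a bound on $X$. Integrating the soliton
equation along geodesics is a familiar tool, see e.g.\ \cite{Der}. Here it
suffices because every geodesic near the tip moves away from it in at least one
direction.

\begin{lem}\label{field}
If a conical metric $g$ satisfies \eqref{soliton}, then $|X|=O(x^{-1})$ and
$\ric(\og)=0$.
\end{lem}

\begin{proof}
Since $\on^2x^2=2\og$, there is $r>0$ with $\nabla^2x^2\ge g$ on $\{x\le r\}$.
Let $v$ be a unit vector at a point with $x=x_0<r$. Changing its sign, we may
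assume $dx(v)\ge0$. The geodesic $\eta$ with $\dot\eta(0)=v$ satisfies
$x(\eta(t))^2\ge x_0^2+t^2/2$ as long as $x\le r$. So it stays away from the tip
and reaches $\{x=r\}$. Along it,
\[
\frac d{dt}\,g(X,\dot\eta)=\tfrac12(\Lie_Xg)(\dot\eta,\dot\eta)=O(x^{-2})
\]
by \eqref{soliton} and \eqref{perturb}. The first claim follows from
\[
|g(X,v)|\le\max_{x=r}|X|+C\int_0^\infty\frac{dt}{x_0^2+t^2/2}=O(x_0^{-1}).
\]

The fields $X_r=r^2D_r^*X$ satisfy $|X_r|_{g_r}\le C/x$ and
$\ric(g_r)+\Lie_{X_r}g_r=\kappa r^2g_r$. Along a sequence $r\to0$ they converge
weakly in $L^2_{\mathrm{loc}}((0,\infty)\times F)$ to a field $X_0$. It satisfies
$|X_0|_{\og}\le C/x$ and, in the sense of distributions,
\[
\ric(\og)+\Lie_{X_0}\og=0 .
\]
Write $X_0=\xi\partial_x+Z$ with $Z$ tangent to $F$, and recall that
$\ric(\og)(\partial_x,\cdot)=0$. The radial component of the equation is
$\partial_x\xi=0$. Since $\xi$ decays as $x\to\infty$, it vanishes. The mixed
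components then give $\partial_xZ=0$, and $|Z|_{g_F}\le C/x^2$ forces $Z=0$.
Hence $\ric(\og)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Lemma \ref{field} gives $\ric(g_F)=(n-1)g_F$. By Lemma \ref{existence} there is a
minimizer $e^{-f/2}$ for $\Lambda_\kappa(g)$, with $\kappa$ as in
\eqref{soliton}. The field $Y=\frac12\nabla f-X$ satisfies $|Y|=O(x^{-1})$ and
$\Lie_Yg=S$. Lemma \ref{parts} (i) gives $\int_M|S|^2e^{-f}\dv_g=0$. So
\eqref{soliton} holds with $\frac12\nabla f$ in place of $X$. If $\kappa\le0$,
then $g$ is Einstein by Lemma \ref{parts} (ii).
\end{proof}

\section{The entropies along the singular Ricci de Turck flow}\label{sec-flow}

Throughout this section $m\ge4$ and $\ric(\og)=0$.

\subsection{Flows preserving the singularity}

\begin{defn}\label{preserve}
A smooth solution of \eqref{flow} on $M\times[0,T]$ \emph{preserves the conical
singularity} if, for some $\gamma\in(0,1]$, near the tip and uniformly in $t$,
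\begin{equation}\label{uniform}
C^{-1}\og\le g(t)\le C\og,\qquad \on g(t)=\Oi(x^{\gamma-1}),\qquad
W(t)=\Oi(x^{\gamma-1}).
\end{equation}
\end{defn}

This includes the flows considered in \cite{KV}. They are constructed in
\cite{Ver,KV0} as small perturbations in weighted parabolic H\"older spaces,
whose norms give the first two bounds. The third follows from these and the same
bounds for the reference metric $\widetilde g$, since
$W^k=g^{ij}(\Gamma^k_{ij}(g)-\Gamma^k_{ij}(\widetilde g))$.

By \eqref{uniform}, both $\ric(g(t))$ and $\partial_tg(t)$ are
$\Oi(x^{\gamma-2})$, uniformly in $t$. The next lemma shows that Lemma
\ref{parts} applies at each time.

\begin{lem}
Each $g=g(t)$ is conical with Ricci flat model cone, for a radial function
comparable to $x$.
\end{lem}

\begin{proof}
The field $E=x\partial_x$ satisfies $\on E=\mathrm{id}$. Hence
$r\partial_rg_r=r^{-2}D_r^*(\on_Eg)$, which is $\Oi(r^\gamma x^\gamma)$.
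Integrating in $r$, we see that $g_r$ converges to a metric $\widehat g$ with
$g-\widehat g=\Oi(x^\gamma)$ and $\on\widehat g=0$. So $\widehat g$ has Levi-Civita
connection $\on$, and is Ricci flat. Put $\widehat x=|E|_{\widehat g}$. From
$\on E=\mathrm{id}$ we get that $\widehat x$ has unit gradient $E/\widehat x$ and
that $\Lie_E\widehat g=2\widehat g$. Thus
$\widehat g=d\widehat x^2+\widehat x^2\widehat g_F$, and $\widehat x/x$ is a smooth
positive function on $F$.
\end{proof}

\subsection{Monotonicity}

We use Perelman's variation with fixed measure \cite[\S1]{Per}, but only to
produce test functions. No differentiability of the entropy or of its minimizers
in $t$ is then required. This device is known for eigenvalues, see
e.g.\ \cite{WWZ}.

\begin{prop}\label{monotone}
Let $\kappa\in\R$, let $\tau>0$ solve $\tau'=2a\tau-2\kappa$ on $[t_1,t_2]$, where
$t_1<t_2$, and put $G(t)=g(t)/\tau(t)$. Then $\Phi(t)=\Lambda_\kappa(G(t))$ is
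nondecreasing.

If $\Phi$ is constant, then $S=0$ for every minimizer at every time $t>t_1$.
Moreover each $G(t)$, $t\in[t_1,t_2]$, is then a gradient soliton with constant
$\kappa$, and $\ric(G(t))=\kappa G(t)$ if $\kappa\le0$.
\end{prop}

\begin{proof}
All geometric quantities refer to $G(t)$. These metrics satisfy \eqref{uniform}
and
\[
h:=\partial_tG=-\frac2\tau\bigl(\ric-\kappa G\bigr)+\Lie_WG=\Oi(x^{\gamma-2}).
\]

\emph{Continuity.} Both $G(t)$ and $x^2\scal(G(t))$ are continuous in $t$ in the
supremum norm on $M$. This is clear on $\{x\ge r\}$. On $\{x\le r\}$, the second
is $O(r^\gamma)$, and by \eqref{uniform} the first varies by $O(r^\gamma)$ along
each ray. Hence $\E_\kappa(G(t),\w/\|\w\|_{L^2(G(t))})$ is continuous in $t$,
uniformly over any set of $\w$ that is bounded in $H$ and bounded away from zero
in $L^2$. The constants in \eqref{coercive} are uniform in $t$, and constant test
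functions bound $\Phi$ from above. So all minimizers lie in one such set, and
$\Phi$ is continuous.
\medskip

\emph{The left derivative.} Fix $t_0\in(t_1,t_2]$ and a minimizer $e^{-f/2}$ at
time $t_0$. Define $f_t$ by $e^{-f_t}dV_{G(t)}=e^{-f}dV_{G(t_0)}$, so that
$\partial_tf_t=\frac12\tr h$. By \eqref{uniform}, $f_t$ and $x|\nabla f_t|$ are
uniformly bounded. Thus $e^{-f_t/2}\in H$, and
\[
\Psi(t):=\int_M\bigl(\scal+|\nabla f_t|^2+2\kappa f_t\bigr)e^{-f}\dv_{G(t_0)}
\ge\Phi(t),\qquad\Psi(t_0)=\Phi(t_0).
\]
Recall that $\partial_t\scal=\Div\Div h+\Delta\tr h-\langle\ric,h\rangle$. The
time derivative of the integrand is therefore $O(x^{\gamma-4})$, uniformly in
$t$. This is integrable since $m\ge4$, so we may differentiate under the integral
sign. At $t_0$, that derivative equals
\[
-\langle S,h\rangle e^{-f}
+\Div\Bigl(e^{-f}\bigl(\Div h-d\tr h+h(\nabla f,\cdot)\bigr)\Bigr).
\]
The divergence has integral zero, because its boundary term is
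$O(r^{n+\gamma-3})$. Also $h=-\frac2\tau S+\Lie_YG$ with
$Y=W+\tau^{-1}\nabla f=O(x^{-1})$. Lemma \ref{parts} (i) now gives
\[
\liminf_{t\uparrow t_0}\frac{\Phi(t_0)-\Phi(t)}{t_0-t}\ge\Psi'(t_0)
=\frac2{\tau(t_0)}\int_M|S|^2e^{-f}\dv_{G(t_0)}\ge0 .
\]
A continuous function with nonnegative lower left Dini derivative is
nondecreasing.
\medskip

\emph{The case of equality.} If $\Phi$ is constant, the last display gives $S=0$
for $t>t_1$. For $\kappa\le0$, Lemma \ref{parts} (ii) and continuity in $t$
finish the proof. For $\kappa>0$ it remains to find a potential at $t_1$. Take
minimizers $e^{-f_j/2}$ at times decreasing to $t_1$. They are bounded in $H$, so
a fixed compact set carries at least half of the mass of each $e^{-f_j}dV$. This
set then contains points $q_j$ with $|\nabla f_j(q_j)|\le C$. The equations
$\nabla^2f_j=\kappa G-\ric$ bound $f_j-f_j(q_j)$ locally in every $C^k$, and a
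subsequence converges to the required potential.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Part (i) is Proposition \ref{monotone} with $\kappa=0$ and $\tau=1$.

For (ii), take $\kappa=\mp\frac12$. By \eqref{mu}, $\mu_\pm(g(t),\tau(t))$ is
nondecreasing whenever $\tau>0$ solves
\begin{equation}\label{tau}
\tau'=2a\tau\pm1 .
\end{equation}
Let $t_1<t_2$. For the lower sign, a solution with $\tau(t_2)\ge0$ is positive
for $t<t_2$. Thus
\[
\nu_-(g(t_1))\le\mu_-(g(t_1),\tau(t_1))\le\mu_-(g(t_2),\tau(t_2))
\]
for every choice of $\tau(t_2)>0$, and $\nu_-$ is nondecreasing. For the upper
sign, a solution with $\tau(t_1)\ge0$ is positive for $t>t_1$. Thus
$\mu_+(g(t_1),\tau(t_1))\le\nu_+(g(t_2))$ for every $\tau(t_1)>0$, and $\nu_+$ is
nondecreasing.

For the case of equality, note that $\kappa\mapsto\Lambda_\kappa(g)$ is finite and
concave, hence locally Lipschitz. By \eqref{mu}, $\mu_\pm(g,\tau)$ is continuous
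in $\tau$, and
\begin{equation}\label{large}
\mu_\pm(g,\tau)=\tau\lambda(g)\pm\frac m2\log\tau+O(1)\qquad
\text{as }\tau\to\infty .
\end{equation}
In particular $|\mu_\pm(g,\tau)|\to\infty$.

Suppose that $\nu_-(g(t))=\nu\in\R$ on $[t_1,t_2]$. Choose solutions $\tau_j$ of
\eqref{tau} with $\tau_j(t_2)>0$ and $\mu_-(g(t_2),\tau_j(t_2))\to\nu$. By
\eqref{large} they are bounded, so we may assume that they converge to a solution
$\tau$ with $\tau(t_2)\ge0$. For $t<t_2$ we have $\tau(t)>0$ and
\[
\nu\le\mu_-(g(t),\tau_j(t))\le\mu_-(g(t_2),\tau_j(t_2))\longrightarrow\nu .
\]
Hence $\mu_-(g(t),\tau(t))=\nu$ on $[t_1,t_2)$. By Proposition \ref{monotone},
the minimizers satisfy $\ric+\nabla^2f=g/(2\tau)$ for $t_1<t<t_2$. Integrating
the trace shows that $m/(2\tau(t))$ is the average scalar curvature of $g(t)$,
which is bounded. So $\tau(t_2)>0$, and by continuity
$\mu_-(g(t_2),\tau(t_2))=\nu$ as well. Proposition \ref{monotone} now applies on
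all of $[t_1,t_2]$, and every $g(t)$ there is a gradient shrinking soliton.

If $\nu_+$ is finite and constant, start instead from a maximizing sequence at
$t_1$. The same argument, with the inequalities reversed and the endpoints
exchanged, yields a positive solution $\tau$ on $[t_1,t_2]$ along which
$\mu_+(g(t),\tau(t))$ is constant. Proposition \ref{monotone} gives
$\ric(g(t))=-g(t)/(2\tau(t))$.
\end{proof}

\begin{remark}
Finiteness in Theorem \ref{main3} (ii) is equivalent to the conditions under
which \cite{KV} defines these entropies, namely $\lambda(g)>0$ for $\nu_-$ and
$\lambda(g)<0$ for $\nu_+$. Necessity follows from \eqref{large}. If
$\lambda(g)>0$, then \eqref{coercive} gives $\|\w\|_H^2\le C\E_0(g,\w)$, and
\eqref{lower-order} yields
$\mu_-(g,\tau)\ge\inf_{s>0}(s-\frac m2\log s)-C$. If $\lambda(g)<0$, testing with
the minimizer for $\lambda$ gives
$\mu_+(g,\tau)\le\tau\lambda(g)+\frac m2\log\tau+C$, which is bounded above.
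\end{remark}

\end{document}
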